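\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\dm}{dom}
\DeclareMathOperator{\im}{img}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\pj}{{\mathbb{P}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bdry}{\mathsf{b}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Spectrum of the complex Laplacian on non-pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an open dense set of smoothly bounded domains in $\cx^n$, we determine in every bidegree the essential spectrum of the complex Laplacian $\Box$, and whether $\dbar$ has closed range. In particular, a generic domain with connected boundary is either strictly pseudoconvex, or its spectrum is all of $[0,\infty)$. On every smoothly bounded non-pseudoconvex domain with connected boundary, the gaps in the essential spectrum of $\sqrt{\Box}$ have bounded length. We also show that H\"ormander's $L^2$ existence theorem does not extend to smoothly bounded $q$-complete domains.
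\end{abstract}
\maketitle

\section{Introduction}
The $L^2$ theory of the $\dbar$-equation depends on knowing when $\dbar$ has closed range, or equivalently, when the spectrum of $\Box=\dbar\dbar^*+\dbar^*\dbar$ has a gap above $0$. Many sufficient conditions are known \cite{h65,sh,ho,za,hr}. Chakrabarti \cite{ch}, following Fu \cite{fu1}, obtained another by computing the spectrum of a product. He also observed that on the bumped shell of \cite{fk} the spectrum accumulates at $0$. Here we find the essential spectrum, and solve the closed range problem, for generic smoothly bounded domains, with no convexity assumption.

Let $\Omega$ be a relatively compact domain with smooth boundary in a hermitian manifold of dimension $n\geq2$. Fix $0\leq p\leq n$, and let
\[\dbar_q:L^2_{p,q-1}(\Omega)\to L^2_{p,q}(\Omega)\]
be the maximal realization of $\dbar$. We write $\sigma_{p,q}(\Omega)$ for the spectrum of the restriction $\Box_{p,q}$ of $\Box$ to $(p,q)$-forms. Let
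\[\lambda_1\leq\dots\leq\lambda_{n-1}\]
be the eigenvalues of the Levi form. They are continuous functions on $\bdry\Omega$, and pseudoconvexity means $\lambda_1\geq0$. We call a boundary point a {\em fold of index $q$} if at this point $\lambda_q=0$ is a simple eigenvalue, and the derivative of $\lambda_q$ along a nonzero $(1,0)$-vector in the kernel of the Levi form is not zero.

\begin{thm}\label{thm-main}
Let $1\leq q\leq n-1$.

(a) Suppose that $\Omega\subset\cx^n$, or that $\bdry\Omega$ is connected. If $\lambda_q$ has no zero, then $\dbar_q$ has closed range and its minimal solution operator is compact.

(b) If $\bdry\Omega$ has a fold of index $q$, then the range of $\dbar_q$ is not closed, and
\begin{equation}\label{eq-half}
\sigma_{p,q-1}(\Omega)=\sigma_{p,q}(\Omega)=[0,\infty).
\end{equation}
Further, the closure of $\dbar\,\mathcal{C}^\infty_{p,q-1}(\overline\Omega)$ in $\mathcal{C}^\infty_{p,q}(\overline\Omega)$ contains a form $f$ for which $\dbar v=f$ has no solution even among currents on $\Omega$.

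(c) The domains on which $\lambda_q$ has no zero, and those with a fold of index $q$, form two open sets in the $\mathcal{C}^\infty$ topology, and their union is dense.
\end{thm}

Thus, for any smoothly bounded $\Omega\subset\cx^n$, the operator $\dbar_q$ has closed range on $\Omega$ and on all nearby domains {\em if and only if} $\lambda_q$ has no zero. The last assertion of (b) shows that at a fold the range fails to be closed in the Sobolev, H\"older and $L^r$ scales too, and that the ordinary Dolbeault group $H^{p,q}(\Omega)$ is not Hausdorff.

Call $\Omega$ {\em generic} if it belongs to the union in (c) for every $q$. This is an open and dense condition. Set $\lambda_0=-1$ and $\lambda_n=\lambda_{n+1}=1$.

\begin{cor}\label{cor-spec}
Let $\Omega$ be generic, with $\Omega\subset\cx^n$ or $\bdry\Omega$ connected. For $0\leq q\leq n$, the essential spectrum of $\Box_{p,q}$ is
\[\begin{cases}
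[0,\infty)&\text{if $\lambda_q\lambda_{q+1}$ has a zero,}\\
\{0\}&\text{if $\lambda_q\lambda_{q+1}$ has no zero and is negative somewhere,}\\
\emptyset&\text{if $\lambda_q\lambda_{q+1}$ is positive everywhere.}
\end{cases}\]
If $\Omega\subset\cx^n$ has connected boundary, and $m$ is the largest number of negative Levi eigenvalues at a boundary point, then for $1\leq q\leq n$ the range of $\dbar_q$ is closed exactly when $q>m$.
\end{cor}

Part (a) is essentially classical, and the substance of the theorem is (b). The closest earlier results concern the degree $q=n-1$, and rest on Serre duality and Hartogs extension. Laurent-Thi\'ebaut and Shaw \cite{ls} showed in this way that a bounded Lipschitz domain in $\cx^2$ with connected complement has closed range only if it is pseudoconvex; see \cite{fls} for domains with holes. Fu \cite{fu2} characterized pseudoconvexity by the positivity of $\Box$ in the degrees $1\leq q\leq n-1$. This is a stronger requirement than closed range, since it also excludes harmonic forms. An analog of the loss of the spectral gap, for high powers of a line bundle, is due to Donnelly \cite{do}.

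A part of \eqref{eq-half} survives with no genericity assumption.

\begin{thm}\label{thm-gaps}
Let $\Omega\subset\cx^n$ be a bounded domain with smooth boundary, and suppose that some component of $\bdry\Omega$ is neither pseudoconvex nor pseudoconcave. Then there is an $L>0$ such that the essential spectrum of $\sqrt\Box$ on $L^2_*(\Omega)$ meets $(\tau,\tau+L)$ for every $\tau\geq0$.
\end{thm}

We do not obtain a criterion for closed range on each individual non-generic domain. Our last result shows that the sign of $\lambda_q$ cannot provide one.

\begin{thm}\label{thm-ex}
Let $n\geq3$.

(a) For each $2\leq q\leq n-1$ there is a smoothly bounded $2$-complete domain in $\cx^n$, whose Levi form has at most one negative eigenvalue at each point, on which $\dbar_q$ does not have closed range.

(b) On $\{(z,w)\in\cx^{n-1}\times\cx\mid(\log\abs z)^2+\abs w^2<1\}$, each of $\lambda_1,\dots,\lambda_{n-2}$ changes sign, but $\dbar$ has closed range in all bidegrees.
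\end{thm}

On the domain in (a), every $\dbar$-closed $(0,q)$-form is exact, by the theorem of Andreotti and Grauert \cite{ag}. Yet some square integrable closed form has no square integrable solution. So H\"ormander's theorem, that $\lambda_1\geq0$ gives $L^2$ solvability, has no counterpart under the hypothesis $\lambda_q\geq0$. The conditions of \cite{ho,za,hr} involve sums of Levi eigenvalues or auxiliary smooth fields, and we see that they cannot be replaced by a count of negative eigenvalues.

\section{Some facts from operator theory}
\subsection{Closed range and the spectrum}\label{sec-cr}
Let $A$ be a closed densely defined operator between Hilbert spaces. Its range is closed if and only if the spectrum of $A^*A$ misses some interval $(0,c)$ (cf. \cite[\S4]{ch}). We say that $A$ is {\em compactly solvable} if its range is closed and its minimal solution operator is compact. Equivalently, $A^*A$, or $AA^*$, has a compact inverse on the orthogonal complement of its kernel.

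The operator $\Box_{p,q}$ is the orthogonal sum of three operators: zero on the harmonic forms, $\dbar_q\dbar_q^*$ on the closure of $\im(\dbar_q)$, and $\dbar_{q+1}^*\dbar_{q+1}$ on $\ker(\dbar_{q+1})^\perp$. In particular, if $\Box_{p,q}$ has compact resolvent, then $\dbar_q$ and $\dbar_{q+1}$ are compactly solvable.

\begin{lem}\label{lem-pair}
Let $u_k\in\dm(A)$ and $g_k\in\dm(A^*)$ be unit vectors such that $Au_k-\tau g_k\to0$ and $A^*g_k-\tau'u_k\to0$ for some $\tau,\tau'\in\cx$. Then $\abs\tau^2$ lies in the spectrum of both $A^*A$ and $AA^*$.
\end{lem}
\begin{proof}
From $(Au_k,g_k)=(u_k,A^*g_k)$ we get $\tau'=\overline\tau$. Multiplying $g_k$ by a unimodular constant, we may assume $\tau\geq0$. The operator $\mathcal{A}(u,g)=(A^*g,Au)$ is selfadjoint, and $(u_k,g_k)$ are approximate eigenvectors for the eigenvalue $\tau$. They are therefore approximate eigenvectors of $(1+\mathcal A^2)^{-1}=(1+A^*A)^{-1}\oplus(1+AA^*)^{-1}$ for $(1+\tau^2)^{-1}$. Now take components.
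\end{proof}

\subsection{Long gaps}
Recall that the {\em essential norm} of a bounded operator is its distance to the compact operators.

\begin{lem}\label{lem-gap}
Let $D$ be selfadjoint, and let $c$ be a bounded operator preserving $\dm(D)$, such that $B=Dc+cD$ is bounded. Suppose that $(\tau,\tau+L)$, where $\tau\geq0$, misses the essential spectrum of $\abs D$. Let $P$ be the spectral projection of $\abs D$ for $[0,\tau+L/2]$. Then $Pc-cP$ has essential norm at most $C\norm B/L$, with $C$ an absolute constant.
\end{lem}
\begin{proof}
Take an even function $\chi$, equal to $1$ on $[0,\tau+L/3]$ and to $0$ beyond $\tau+2L/3$, whose derivative on $[0,\infty)$ is a translate of a fixed bump function rescaled by $L$. Writing $\chi(x)=\int\widehat\chi(s)e^{isx}ds$, we have $\int\abs{s\widehat\chi(s)}ds\leq C/L$. Differentiating $e^{isD}ce^{isD}$ gives $\norm{e^{isD}c-ce^{-isD}}\leq\abs s\norm B$. Since $\widehat\chi$ is even, $\norm{\chi(D)c-c\chi(D)}\leq C\norm B/L$. Finally, $P-\chi(D)$ has finite rank.
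\end{proof}

\section{The Levi form and the complex Laplacian}
\subsection{Condition $Z(q)$}\label{sec-zq}
For $0\leq q\leq n$, condition $Z(q)$ holds at a boundary point if the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues there. In our notation, this says that $\lambda_q>0$ or $\lambda_{q+1}<0$. We use two known results.

\smallskip
$1^\circ$ If $\varphi\in\mathcal C^\infty(\overline\Omega)$ and $Z(q)$ holds on $\supp\varphi\cap\bdry\Omega$, then multiplication by $\varphi$ is compact from $\dm(\dbar)\cap\dm(\dbar^*)\cap L^2_{p,q}(\Omega)$, with the graph norm, to $L^2_{p,q}(\Omega)$. This follows from the basic estimate (\cite[\S\S3.2, 3.4]{h65}, \cite[\S3.2]{fk}). If $Z(q)$ holds everywhere, $\Box_{p,q}$ therefore has compact resolvent.

$2^\circ$ If $\Box_{p,q}$ has closed range and $\lambda_q<0<\lambda_{q+1}$ at some point, then $\ker(\Box_{p,q})$ is infinite dimensional (\cite[\S3.2]{h65}, \cite{h04}).

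\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
If $\lambda_q>0$ everywhere then $Z(q)$ holds, and if $\lambda_q<0$ everywhere then $Z(q-1)$ holds. In either case $\dbar_q$ is compactly solvable, by $1^\circ$ and \S\ref{sec-cr}. This covers the case of connected boundary.

Now let $\Omega\subset\cx^n\subset\pj^n$. We may take $p=0$ and use the Fubini-Study metric. By the Jordan-Brouwer theorem, each component of $\pj^n\setminus\Omega$ contains exactly one component of $\bdry\Omega$. Adjoining these components to $\Omega$ according to the sign of $\lambda_q$, we obtain smooth domains $\Omega_\pm$ with
\[\Omega_+\cap\Omega_-=\Omega,\qquad\Omega_+\cup\Omega_-=\pj^n,\qquad\pm\lambda_q>0\text{ on }\bdry\Omega_\pm.\]
By the first paragraph, $\dbar_q$ has compact solution operators $K_\pm$ on $\Omega_\pm$.

Let $\chi$ be smooth on $\pj^n$, equal to $1$ near $\pj^n\setminus\Omega_-$ and to $0$ near $\pj^n\setminus\Omega_+$. Given $f=\dbar_qu$ on $\Omega$, let $g$ be the minimal solution on $\pj^n$ of $\dbar g=\dbar\chi\wedge f=-\dbar(\dbar\chi\wedge u)$. Extending by zero, put
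\[f_-=\chi f-g\text{ on }\Omega_-,\qquad f_+=(1-\chi)f+g\text{ on }\Omega_+.\]
These depend linearly and boundedly on $f$. Since $H^{0,q}(\pj^n)=0$, we have $g+\dbar\chi\wedge u=\dbar v$ for some $v\in L^2_{0,q-1}(\pj^n)$. So $f_-=\dbar(\chi u-v)$ and $f_+=\dbar((1-\chi)u+v)$ are exact. Then $f\mapsto K_+f_++K_-f_-$ is a compact solution operator on $\im(\dbar_q)$, and $\dbar_q$ is compactly solvable.
\end{proof}

\subsection{Folds}\label{sec-fold}
Suppose that $\lambda_q$ vanishes at $P\in\bdry\Omega$. Choose holomorphic coordinates $z_1,\dots,z_{n-1}$, $z_n=w=s+it$, centered and orthonormal at $P$, in which $\Omega$ is given by
\[\rho=s+\varphi(z_1,\dots,z_{n-1},t)<0,\qquad d\varphi(0)=0.\]
After a unitary change of $z$, and the addition of a holomorphic quadratic to $w$, the quadratic part of $\varphi(z,0)$ is $\sum\mu_j\abs{z_j}^2$, where $\mu_j$ has the sign of $\lambda_j(P)$. Let $\alpha$ be the coefficient of $z_q^2\overline z_q$ in the Taylor series of $\varphi$.

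Suppose that $\mu_j\neq0$ for $j\neq q$. In the frame $\partial_{z_j}-(\rho_{z_j}/\rho_w)\partial_w$, the Levi matrix has entries $\rho_{z_j\overline z_k}+O(|\rho_{z_j}|+|\rho_{z_k}|)$. Restrict it to the surface in $\bdry\Omega$ on which $t=0$ and $z_j=0$ for $j\neq q$, $j<n$. There $\rho_{z_q}=O(\abs{z_q}^2)$, and the entries of the $q$-th row and column are $O(\abs{z_q})$. The determinant is therefore
\[4\re(\alpha z_q)\prod_{j\neq q}\mu_j+O(\abs{z_q}^2).\]
Hence {\em $P$ is a fold if and only if $\alpha\neq0$.}

Write $z_q=x+iy$. At a fold we can rotate $z_q$ to make $\alpha>0$, and then add a multiple of $z_q^3$ to $w$, to obtain
\begin{equation}\label{eq-normal}
\rho=s+\sum_{j\neq q}\mu_j\abs{z_j}^2+cx^3+R(z,t),\qquad c>0.
\end{equation}
Here $\mu_j<0$ for $j<q$ and $\mu_j>0$ for $j>q$. If $z_q$ has weight $\frac13$, the other $z_j$ weight $\frac12$, and $t$ weight $1$, then every monomial in the Taylor series of $R$ has weight at least $\frac76$.

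\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
The first set is clearly open. At a fold, the Levi determinant vanishes with nonzero differential. After a $\mathcal C^3$-small perturbation it still has a zero nearby, and this zero is a fold of the same index. For density, suppose that $\lambda_q(P)=0$, and add to $\varphi$ a cutoff of
\[\epsilon\sum_{j\neq q}\operatorname{sgn}(j-q)\abs{z_j}^2+\epsilon x^3.\]
For all small $\epsilon>0$ this makes $P$ a fold of index $q$.
\end{proof}

In the next two subsections we use the notation
\begin{gather*}
z'=(z_1,\dots,z_{q-1}),\qquad z''=(z_{q+1},\dots,z_{n-1}),\qquad\hat z=(z',z''),\\
\omega'=dz_1\wedge\dots\wedge dz_p\wedge d\overline z_1\wedge\dots\wedge d\overline z_{q-1},\\
\omega''=dz_{p+1}\wedge\dots\wedge dz_n\wedge d\overline z_{q+1}\wedge\dots\wedge d\overline z_{n-1}.
\end{gather*}

\subsection{The spectrum at a fold}\label{sec-spec}
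We construct a $(p,q-1)$-form concentrated on one side of the fold and a $(p,q)$-form concentrated on the other, which $\dbar$ and $\dbar^*$ nearly interchange. The distance between them can be tuned to produce any point of the spectrum. In the variables $\hat z$ we use closed Gaussian forms, as in \cite{afn}. In the variable $x$ we use the kind of cutoff employed for Witten Laplacians in \cite{hkn}.

\begin{proof}[Proof of equation \eqref{eq-half}]
Fix $\kappa>0$. Let $k\to\infty$, put $\ell=\log k$, and rescale:
\[Z_j=k^{1/2}z_j\quad(j\neq q),\qquad Z_q=X+iY=k^{1/3}z_q,\qquad W=S+iT=kw.\]
By \eqref{eq-normal},
\begin{equation}\label{eq-r}
r:=k\rho=S+\sum_{j\neq q}\mu_j\abs{Z_j}^2+cX^3+R_k,
\end{equation}
where $R_k=O(k^{-1/6}\ell^{24})$ when $Z$ and $T$ are $O(\ell^6)$. We use $(\hat Z,X,Y,T,r)$ as real coordinates. In these, $\Omega=\{r<0\}$, and the Euclidean volume element is a constant multiple of Lebesgue measure.

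{\em Step 1: the profile in $X$.} Fix $\theta\in\mathcal C_0^\infty(-\frac32,-\frac12)$ with $0\leq\theta\leq1$ and $\theta=1$ near $-1$. For $\nu>0$ let
\begin{gather*}
V(X)=c(X^3-3\nu^2X),\qquad I=\int_\rl\theta(X/\nu)e^{2V(X)}dX,\\
a(X)=\frac1I\int_{-\infty}^X\theta(\xi/\nu)e^{2V(\xi)}d\xi.
\end{gather*}
The integral $I$ is continuous in $\nu$, and $\log I\sim4c\nu^3$ as $\nu\to\infty$. For large $k$ we can thus choose $\nu$ so that
\[I=k^{1/3}/\kappa.\]
Then $\nu\to\infty$ and $\nu^3=O(\ell)$. Put $U=ae^{-V}$ and $U_0(X)=\theta(-X/\nu)e^{-V(X)}$. Since $V$ is odd,
\begin{equation}\label{eq-a}
k^{1/3}a'(X)e^{-V(X)}=\kappa\,U_0(-X).
\end{equation}
Both $U$ and $U_0$ vanish for $X\leq-3\nu/2$, lie between $0$ and $e^{-V}$, and equal $e^{-V}$ when $X/\nu$ is in a fixed neighborhood of $1$. Now $-V(\nu\xi)=c\nu^3(3\xi-\xi^3)$, and on $[-\frac32,\infty)$ the function $3\xi-\xi^3$ attains its maximum only at $\xi=1$. By Laplace's method,
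\begin{equation}\label{eq-U}
\norm{U-U_0}_{L^2(\rl)}=o\bigl(\norm{U_0}_{L^2(\rl)}\bigr).
\end{equation}

{\em Step 2: the forms.} Let $\chi$ be a product of fixed even cutoff functions of
\[|\hat Z|/\ell,\quad X/\ell,\quad r/\ell^2,\quad Y/\ell^6,\quad T/\ell^6,\]
each equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The support of $\chi$ shrinks to $P$. On it $S=O(\ell^3)$ by \eqref{eq-r}, so the holomorphic function $E=\exp\bigl((Z_q^2+W^2)/\ell^{10}\bigr)$ satisfies
\[E=(1+O(1/\ell))\exp\bigl(-(Y^2+T^2)/\ell^{10}\bigr).\]
Define smooth forms on $\overline\Omega$, of bidegrees $(p,q-1)$ and $(n-p,n-q)$, by
\begin{align*}
u&=\chi\,a(X)\,E\exp\Bigl(W+3c\nu^2Z_q+2\sum_{j<q}\mu_j\abs{Z_j}^2\Bigr)\,\omega',\\
\psi&=\chi\,a(-X)\,E\exp\Bigl(2r-W-3c\nu^2Z_q-2\sum_{j>q}\mu_j\abs{Z_j}^2\Bigr)\,\omega''\wedge\dbar\rho.
\end{align*}
Without the factors $\chi a(\pm X)$, both forms would be $\dbar$-closed. Set
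\[\Gamma=\chi\exp\Bigl(r-\sum_{j\neq q}\abs{\mu_j}\abs{Z_j}^2-\frac{Y^2+T^2}{\ell^{10}}\Bigr),\qquad\vartheta=T+3c\nu^2Y.\]
Eliminating $S$ by \eqref{eq-r}, and using \eqref{eq-a}, we find uniformly on $\overline\Omega$ that
\begin{equation}\label{eq-four}
\begin{aligned}
u&=(1+o(1))\,\Gamma\,U(X)e^{i\vartheta}\,\omega',\\
\dbar u&=\tfrac\kappa2(1+o(1))\,\Gamma\,U_0(-X)e^{i\vartheta}\,d\overline z_q\wedge\omega'+O(k^{-\infty}),\\
\psi&=(1+o(1))\,\Gamma\,U(-X)e^{-i\vartheta}\,\omega''\wedge\dbar\rho,\\
\dbar\psi&=-\tfrac\kappa2(1+o(1))\,\Gamma\,U_0(X)e^{-i\vartheta}\,d\overline z_q\wedge\omega''\wedge\dbar\rho+O(k^{-\infty}).
\end{aligned}
\end{equation}
The $O(k^{-\infty})$ terms are those containing $\dbar\chi$. Indeed, $U$ and $d\chi$ are bounded by a power of $k$, while at a point of $\overline\Omega$ where $d\chi\neq0$, either $U(\pm X)$ or the exponential in $\Gamma$ is $O(e^{-c'\ell^2})$ with $c'>0$. These terms are negligible, since $\norm u$ and $\norm\psi$ are bounded below by a negative power of $k$.

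{\em Step 3: conclusion.} Let $g=\overline*\psi$, where $\overline*$ is the conjugate-linear Hodge star. If $v$ is a smooth $(p,q-1)$-form on $\overline\Omega$, the $(n,n-1)$-form $v\wedge\psi$ is divisible by $d\rho$, so its pullback to $\bdry\Omega$ vanishes. Such $v$ are dense in $\dm(\dbar_q)$ in the graph norm. By Stokes' theorem, $g\in\dm(\dbar_q^*)$ and $\dbar_q^*g=\pm\overline*\,\dbar\psi$.

At $P$ the coordinates are orthonormal and $\dbar\rho=\frac12d\overline w$. So, up to nonzero constant factors and errors $o(1)$, the star takes $\omega''\wedge\dbar\rho$ to $d\overline z_q\wedge\omega'$, and $d\overline z_q\wedge\omega''\wedge\dbar\rho$ to $\omega'$. The function $\Gamma$ depends on $X$ only through an even cutoff, which equals $1$ on the support of $U_0$. Therefore \eqref{eq-U} and \eqref{eq-four} show that the unit vectors $u_k=u/\norm u$ and $g_k=g/\norm g$ satisfy
\[\dbar_qu_k-\gamma\kappa g_k\to0,\qquad\dbar_q^*g_k-\gamma'\kappa u_k\to0,\]
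with nonzero constants $\gamma,\gamma'$ independent of $\kappa$. As $\kappa>0$ is arbitrary, Lemma~\ref{lem-pair} shows that $\dbar_q^*\dbar_q$ and $\dbar_q\dbar_q^*$ both have spectrum $[0,\infty)$. By \S\ref{sec-cr}, this gives \eqref{eq-half}, and the range of $\dbar_q$ is not closed.
\end{proof}

\subsection{Smooth forms at a fold}
\begin{proof}[End of the proof of Theorem~\ref{thm-main}(b)]
The metric plays no role here, so we may assume that $c=\abs{\mu_j}=1$ in \eqref{eq-normal}. Rescale as in \S\ref{sec-spec}, with a {\em fixed} $k$ to be chosen, and rename $(Z,W+3Z_q)$ as $(z,w)$. Put
\[V(x)=x^3-3x,\qquad r=s-\abs{z'}^2+\abs{z''}^2+V(x),\]
and define the boxes
\begin{align*}
Q&=\{\abs{\hat z}\leq3,\ \abs x\leq4,\ \abs r\leq6,\ \abs y,\abs t\leq3/\sqrt\epsilon\},\\
Q'&=\{\abs{\hat z}\leq2,\ \abs x\leq3,\ \abs r\leq5,\ \abs y,\abs t\leq2/\sqrt\epsilon\}.
\end{align*}
Let $\eta=\frac1{10}$. Since $x$ and $s$ are bounded on $Q$ independently of $\epsilon$, we can fix $\epsilon>0$ with $\epsilon(x^2+s^2)\leq\eta$ on $Q$. We then fix $k$ so large that
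\[Q\cap\{r<-\eta\}\subset Q\cap\Omega\subset Q\cap\{r<\eta\}.\]
The functions
\[\Phi=w-2\abs{z'}^2+\epsilon(z_q^2+w^2),\qquad\Psi=-w-2\abs{z''}^2+\epsilon(z_q^2+w^2)\]
satisfy on $Q$
\begin{equation}\label{eq-phases}
\begin{aligned}
\re\Phi&\leq\eta+r-V(x)-\abs{\hat z}^2-\epsilon(y^2+t^2),\\
\re\Psi&\leq\eta-r-V(-x)-\abs{\hat z}^2-\epsilon(y^2+t^2).
\end{aligned}
\end{equation}
Let $\chi=\chi_1(\hat z)\chi_2(x,r)\chi_3(y,t)$ be a cutoff supported in the interior of $Q$ and equal to $1$ on $Q'$. Let $a(x)$ be smooth, equal to $0$ for $x\leq-1.1$ and to $1$ for $x\geq-0.9$. Take $F\in\mathcal C_0^\infty(-3\eta,-2\eta)$ with integral $1$. For $m\geq1$ put
\[u_m=\chi\,a(x)e^{m\Phi}\omega',\qquad\psi_m=\chi\,a(-x)e^{m\Psi}F(r)\,\omega''\wedge\dbar r.\]
The $\psi_m$ are supported in a fixed compact subset of $\Omega$. As before, only derivatives of $\chi a(\pm x)$ contribute to $\dbar u_m$ and $\dbar\psi_m$.

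We have $V\geq-2$ on $\supp a$, $V\geq1.9$ on $\supp a'$, and $V\geq18$ for $x\geq3$. By \eqref{eq-phases}, $\re\Phi\leq-1$ on $\overline\Omega\cap\supp\dbar u_m$, and $\re\Psi\leq-1$ on $\supp\dbar\psi_m$. Thus for each $N$,
\begin{equation}\label{eq-small}
\|\dbar u_m\|_{\mathcal C^N(\overline\Omega)}+\|\dbar\psi_m\|_{\mathcal C^N}=O(m^Ne^{-m}).
\end{equation}

On the support of $\dbar u_m\wedge\psi_m$ we have $\chi_2=1$. Also $\re(\Phi+\Psi)\leq2\eta-2\abs{\hat z}^2-2\epsilon(y^2+t^2)$ on $\supp(\chi_1\chi_2)$, for all $y$ and $t$. At the cost of an error $O(e^{-m})$ we may therefore drop the term containing $\dbar\chi$, and replace $\chi_3$ by $1$. Since $a(-x)=1$ on $\supp a'$, this gives, with a constant $C\neq0$,
\[\int_\Omega\dbar u_m\wedge\psi_m=C\int_{\cx^n}\chi_1^2e^{-2m\abs{\hat z}^2}a'(x)F(r)e^{2m\epsilon(z_q^2+w^2)}\,d\mathrm{vol}+O(e^{-m}).\]
Now $\int e^{2m\epsilon(x+iy)^2}dy=\sqrt{\pi/(2m\epsilon)}$ for every $x$, and the same holds in the variable $t$. Hence
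\begin{equation}\label{eq-pairing}
\int_\Omega\dbar u_m\wedge\psi_m\sim C'm^{1-n},\qquad C'\neq0.
\end{equation}

Let $\mathcal F$ be the closure of $\dbar\,\mathcal C^\infty_{p,q-1}(\overline\Omega)$, a Fr\'echet space. If $f=\dbar v$ with $v$ a current on $\Omega$, then $\int f\wedge\psi_m\to0$ by \eqref{eq-small}. If this held for all $f\in\mathcal F$, the Banach-Steinhaus theorem would give $C$ and $N$ with $\abs{\int f\wedge\psi_m}\leq C\norm f_{\mathcal C^N(\overline\Omega)}$ for all $m$ and all $f\in\mathcal F$. For $f=\dbar u_m$, this contradicts \eqref{eq-small} and \eqref{eq-pairing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-spec}]
If $\lambda_q\lambda_{q+1}$ has a zero, there is a fold of index $q$ or $q+1$, and \eqref{eq-half} applies. Otherwise $\dbar_q$ and $\dbar_{q+1}$ are compactly solvable by Theorem~\ref{thm-main}(a); for $\dbar_n$ this holds because $Z(n)$ is vacuous. Then $\Box_{p,q}$ has closed range, and its essential spectrum lies in $\{0\}$. Facts $2^\circ$ and $1^\circ$ of \S\ref{sec-zq} give the remaining two cases.

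A connected boundary in $\cx^n$ has a strictly convex point, so $\lambda_q$ has a zero if $q\leq m$. If $q>m$, then $\lambda_q\geq0$. There is then no fold of index $q$, and by genericity $\lambda_q$ has no zero.
\end{proof}

\section{Proof of Theorem~\ref{thm-gaps}}
We use an index which jumps as a point crosses the boundary. The argument is in the spirit of the Toeplitz index theory of \cite{bdt}, and the use of an index to bound spectral gaps goes back to \cite{vw}. If a selfadjoint Fredholm operator exchanges forms of even and odd degree, we write $\ind$ for the index of its restriction from even to odd forms.

Let $D=\dbar+\dbar^*$ on $L^2_*(\Omega)$, so that $\abs D=\sqrt\Box$. Let $e_j$ be exterior multiplication by $dz_j/\abs{dz_j}$. For $a\in\cx^n$ put
\[\iota_a=\sum_j(z_j-a_j)e_j^*,\qquad c_a=\iota_a+\iota_a^*.\]
Then $c_a^2=\abs{z-a}^2$, and $c_a$ preserves both $\dm(D)$ and the antiholomorphic degree. Since $e_j$ and $e_j^*$ anticommute with $D$, the operator $B=Dc_a+c_aD$ is bounded and independent of $a$.

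\begin{lem}\label{lem-index}
For $t>0$ and $a\notin\bdry\Omega$, the operator $D+tc_a$ is Fredholm. We have $\ind(D+tc_a)=1$ if $a\in\Omega$, and $\ind(D+tc_a)=0$ otherwise.
\end{lem}
\begin{proof}
The operator $\dbar+t\iota_a$ makes $\dm(\dbar)$ a Hilbert complex, graded by $q-p$. It is the complex of global sections of a complex of fine sheaves on $\overline\Omega$. Near any point where $z_j\neq a_j$, the operator $e_j/(t(z_j-a_j))$ is a contracting homotopy. If $a\in\Omega$, the stalk at $a$ has, by the Dolbeault lemma, the cohomology of the Koszul complex of $z-a$ over $\mathcal O_a$. This is $\cx$ in degree $0$. So the global cohomology is $\cx$ in degree $0$ if $a\in\Omega$, and it vanishes if $a\notin\overline\Omega$. For a Hilbert complex with finite dimensional cohomology, the sum of the differential and its adjoint is Fredholm, with index the Euler characteristic \cite[\S2]{bl}.
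\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gaps}]
Let $M$ be the given component. At a point of $M$ farthest from the origin the Levi form is definite. If it is positive there, $Z(q)$ holds at this point for all $q\neq0$, and if negative, for all $q\neq n-1$. By hypothesis, $Z(0)$ and $Z(n-1)$ each hold somewhere on $M$. Thus every $Z(q)$ holds at some point $x_q\in M$.

Fix $a_0\in\Omega$, and $a_1$ in the component of $\cx^n\setminus\overline\Omega$ adjacent to $M$. Join them by paths $\gamma_q$, $0\leq q\leq n$, where $\gamma_q$ meets $\bdry\Omega$ only at $x_q$. Let $\varphi_q$ be a cutoff equal to $1$ near $\gamma_q$, such that $Z(q)$ holds on $\supp\varphi_q\cap\bdry\Omega$. There is a $\delta>0$ such that $\abs{z-a}^2+\varphi_q^2\geq\delta$ for all $q$ and all $a\in\gamma_q$. Put $t_0=1+4\norm B/\delta$.

Suppose that $(\tau,\tau+L)$ misses the essential spectrum of $\abs D$. We reach a contradiction when $L$ exceeds a bound independent of $\tau$. Let $P$ be as in Lemma~\ref{lem-gap}, and let $P_q$ be its part acting on forms of antiholomorphic degree $q$. By $1^\circ$ of \S\ref{sec-zq}, $\varphi_qP_q$ is compact. For $a\in\gamma_q$ and $L$ large, Lemma~\ref{lem-gap} gives, modulo compact operators,
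\begin{equation}\label{eq-lower}
(P_qc_aP_q)^2=P_q\abs{z-a}^2P_q-P_qc_a(1-P)c_aP_q\geq\tfrac\delta2P_q.
\end{equation}
So $P_qc_aP_q$ is Fredholm on $\im(P_q)$ along $\gamma_q$. Summing over $q$,
\begin{equation}\label{eq-equal}
\ind(Pc_{a_0}P)=\ind(Pc_{a_1}P).
\end{equation}

Now let $a$ be $a_0$ or $a_1$. The Fredholm operator $D+t_0c_a$ does not depend on $\tau$ or $L$. It differs by an operator of essential norm $O(1/L)$ from
\[\bigl(DP+t_0Pc_aP\bigr)\oplus\bigl(D(1-P)+t_0(1-P)c_a(1-P)\bigr),\]
so the two have the same index for large $L$. The second summand is invertible for large $L$, since $\abs D\geq L/2$ on $\im(1-P)$. For the first, \eqref{eq-lower} gives, modulo compact operators,
\[(DP+tPc_aP)^2=D^2P+tPBP+t^2(Pc_aP)^2\geq\bigl(\tfrac\delta2t^2-t\norm B\bigr)P.\]
Hence $t^{-1}DP+Pc_aP$ is a norm-continuous family of Fredholm operators for $t_0\leq t\leq\infty$. It follows that $\ind(D+t_0c_a)=\ind(Pc_aP)$. By Lemma~\ref{lem-index}, \eqref{eq-equal} now reads $1=0$.
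\end{proof}

\section{Non-generic domains}
In this section we prove Theorem~\ref{thm-ex}. Since we are in $\cx^n$, it suffices to take $p=0$. The closed range property is unchanged if we pass to a quasi-isometric metric.

\subsection{Example: a $2$-complete domain without closed range}
Let $2\leq q\leq n-1$. Put $h(\xi)=e^{-1/\xi}$ for $\xi>0$ and $h(\xi)=0$ otherwise, and define on $\rl^n$
\[b(x)=\sum_{i=1}^q\sum_\pm h(\pm x_i-1)\prod_{\substack{j\leq q\\j\neq i}}h(\pm x_i-x_j)\,h(\pm x_i+x_j).\]
The function $b$ is smooth, and $b$ and $\nabla b$ are bounded. The summands are positive on the pairwise disjoint convex sets $\{\pm x_i>1,\ \pm x_i>\abs{x_j}\text{ for }j\leq q,\ j\neq i\}$. As a function of $(x_1,\dots,x_q)$, $b$ vanishes on the cube $[-1,1]^q$ and is positive almost everywhere outside it.

Where $b>0$, the function $\log b$ is locally concave, so the Hessian of $b$ is nonpositive on $\ker db$. Where $b=0$, the Hessian vanishes. So at each point, the Hessian of $-b$ is nonnegative on some hyperplane.

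Let $\kappa$ be a smooth convex function on $[0,\infty)$ which vanishes on $[0,3n]$ and has $\kappa'\to\infty$. With $x'=(x_1,\dots,x_{n-1})$, put
\[F(x)=x_n^2+\kappa(\abs{x'})-b(x)-A^2,\qquad G=\{F<0\}.\]
Choose $A>0$ so large that $\kappa'>\sup\abs{\nabla b}$ wherever $\kappa\geq A^2$. Then $dF\neq0$ on $\{F=0\}$, and $G$ is a bounded domain which retracts onto its star-shaped slice $x_n=0$. Let
\[\Omega=\{z\in(\cx^*)^n\mid(\log\abs{z_1},\dots,\log\abs{z_n})\in G\},\]
with defining function $\rho=F(\log\abs{z_1},\dots,\log\abs{z_n})$. At each point the complex Hessian of $\rho$ is nonnegative on a complex hyperplane. So the Levi form has at most one negative eigenvalue. The complex Hessian of the exhaustion $\abs z^2-\log(-\rho)$ has at least $n-1$ positive eigenvalues, so $\Omega$ is $2$-complete.

Use the metric $\sum\abs{dz_j/z_j}^2$, and identify forms on $G$ with torus-invariant $(0,*)$-forms on $\Omega$ by $dx_j\mapsto\dbar\log\abs{z_j}$. Then $\dbar(z_n^kv)=z_n^k\,dv$, and the norm of $z_n^kv$ is a constant multiple of
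\[\norm v_k=\Bigl(\int_G\abs v^2e^{2kx_n}dx\Bigr)^{1/2}.\]
Let $f=\beta(x_1,\dots,x_q)\,dx_1\wedge\dots\wedge dx_q$, where $\beta\in\mathcal C_0^\infty((-1,1)^q)$ has integral $1$. This form is exact on $\rl^n$, so $z_n^kf\in\im(\dbar_q)$. Since $b=0$ on its support, $x_n<A$ there, and $\norm f_k=O(k^{-1/2}e^{kA})$. If the range of $\dbar_q$ were closed, we could solve with a uniform bound and take the appropriate Fourier component. This would give forms $v_k$ on $G$ with
\begin{equation}\label{eq-vk}
dv_k=f,\qquad\norm{v_k}_k=O(k^{-1/2}e^{kA}).
\end{equation}

Where $\kappa=0$, the upper boundary of $G$ is the graph of $H=\sqrt{A^2+b}$. Take a cutoff $\chi(x_1,\dots,x_q)$ supported in $(-3,3)^q$ and equal to $1$ on $[-2,2]^q$. Take also $\chi_1(x_{q+1},\dots,x_{n-1})$ supported in the unit cube and $\chi_2$ supported in $(1,2)$, both smooth with integral $1$. (If $q=n-1$, omit $\chi_1$.) For large $k$, the form
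\[\zeta_k=\chi\,\chi_1\,k\chi_2\bigl(k(H-x_n)\bigr)\,dx_{q+1}\wedge\dots\wedge dx_{n-1}\wedge d(x_n-H)\]
has compact support in $G$, and $\int f\wedge\zeta_k=1$. Only $d\chi$ contributes to $d\zeta_k$, and $H>A$ almost everywhere on $\supp d\chi$. By dominated convergence,
\[\int_G\abs{d\zeta_k}^2e^{-2kx_n}dx\leq Ck\int_{\supp d\chi}e^{-2kH}dx_1\cdots dx_q=o(ke^{-2kA}).\]
With \eqref{eq-vk}, this gives $1=\abs{\int v_k\wedge d\zeta_k}\to0$. This contradiction proves Theorem~\ref{thm-ex}(a).

\subsection{Example: a twisted product with closed range}
Let $\Omega$ be the domain in Theorem~\ref{thm-ex}(b). Its boundary is smooth and connected. At boundary points with $w=0$, the Levi form is positive definite if $\abs z=e$, and has $n-2$ negative eigenvalues if $\abs z=1/e$. The domain is a bundle over $\pj^{n-2}$, whose fiber is the bounded pseudoconvex domain
\[\Omega'=\{(\zeta,w)\in\cx^2\mid(\log\abs\zeta)^2+\abs w^2<1\}.\]
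We separate variables, as is done for products in \cite{ch}.

Give $\Omega'$ the metric $\abs{d\zeta/\zeta}^2+\abs{dw}^2$. Give $\Omega$ the sum of $|\partial\log\abs z^2|^2+\abs{dw}^2$ and the pullback of the Fubini-Study metric. For $k\in\mathbb Z$, let $\mathsf H_k\subset L^2_{0,*}(\Omega')$ consist of the forms $\zeta^k\alpha$ with $\alpha$ invariant under rotation of $\zeta$. Such an $\alpha$ is a form in $\dbar\log\abs\zeta$ and $d\overline w$, with coefficients depending on $\abs\zeta$ and $w$. It becomes a form on $\Omega$ when $\abs\zeta$ is replaced by $\abs z$.

Regard an $\mathcal O(k)$-valued form $\phi$ on $\pj^{n-2}$ as a form on $\cx^{n-1}\setminus\{0\}$, homogeneous of degree $k$. The map $\phi\otimes\zeta^k\alpha\mapsto\phi\wedge\alpha$ gives, up to a constant factor, an isometry
\[\bigoplus_{k\in\mathbb Z}L^2_{0,*}(\pj^{n-2},\mathcal O(k))\,\widehat\otimes\,\mathsf H_k\cong L^2_{0,*}(\Omega),\]
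under which $\dbar$ acts by the Leibniz rule.

By Hodge theory, the Dolbeault complex of $\mathcal O(k)$ is an orthogonal sum of lines of harmonic forms and of two-term complexes $\phi\mapsto\sqrt\mu\,\phi'$. Here $\phi,\phi'$ are smooth unit eigenforms with eigenvalue $\mu>0$. We have $\mu\geq\mu_0>0$ uniformly in $k$, by the Bochner-Kodaira formula for large $\abs k$ and by ellipticity for the remaining $k$.

Since $\pj^{n-2}$ has no boundary, taking components along these eigenforms commutes with the distributional $\dbar$ on $\Omega$. The $L^2$ Dolbeault complex of $\Omega$ is thus an orthogonal sum of complexes of two kinds. Those of the first kind are shifted copies of the $\mathsf H_k$, and they satisfy a closed range estimate uniform in $k$, by H\"ormander's theorem on $\Omega'$. Those of the second kind have a contracting homotopy of norm at most $\mu_0^{-1/2}$. So $\dbar$ has closed range on $\Omega$ in every degree, which proves Theorem~\ref{thm-ex}(b).

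\end{document}
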